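\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{The Limits of Synergistic Gravity in GRS-Inspired Braneworlds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study flat 5D braneworlds in which 4D gravity is shared between a graviton zero mode and
massive KK modes. Our aim is to find how large the share of the massive modes can be. We first
obtain the tensor potential of the compactified GRS model, for an arbitrary monotonic warp
factor in its core, with an explicit relative error that is uniform in the distance and in the
compactification radius. We then allow any $Z_2$-symmetric warp factor and show that synergy has
a threshold. If $G_0$ is the Newton constant of the zero mode and $T$ is the largest net negative
tension in a slab of the bulk, the greatest possible total Newton constant at long distances is
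$\max(G_0,\,T/12M^6)$. Above the threshold $T=12M^6G_0$ this value is approached by the
compactified GRS model. Below it, the relative correction to Newton's law is at most of order
$r^{-2}$, with a coefficient that we determine, and at the threshold the largest correction is of
order $r^{-1/2}$. If the null energy condition holds, the Randall-Sundrum potential is the
largest possible one at every distance. Finally, we extend the threshold to asymmetric models and
give the resonance widths of the asymmetric and thick GRS branes.
\end{abstract}

\section{Introduction}

A massless graviton is not the only way to obtain Newton's law on a brane. In the
Randall-Sundrum (RS) model \cite{RS2} it does produce the $1/r$ potential, and the KK modes add
a small correction \cite{GT}. In the model of Gregory, Rubakov and Sibiryakov (GRS) \cite{GRS}
the same law is due to a resonance of the continuum \cite{CEH}, and in bigravity \cite{KMPRS} it
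is partly due to one very light massive state. A compact model interpolating between the last
two was proposed in \cite{KR} and solved in several limiting regimes in \cite{KMPR}. At low
energies the tensor sector of GRS reduces to that of the DGP model \cite{DGP,CEHT}, whose compact
version was solved in \cite{DGKN}. Bogdanos, Dimitriadis and Tamvakis \cite{BDT} compactified the
GRS model itself and called the joint action of the zero mode and the resonance
{\textit{synergistic gravity}}. They estimated the ratio of the two Newton constants to be
$1+z_1/r_2$, where $z_1$ is the size of the extra dimension and $r_2$ the range of the resonance.

The GRS and bigravity constructions contain negative tension in the bulk. It is well known that
a warp factor which flattens out or bounces must violate the null energy condition
\cite{FGPW,CEH,KMPR}, but this says nothing about the amount of violation needed for a given
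effect. The known results for general warp factors relate the asymptotic fall-off of the
potential to that of the metric \cite{CEHS}, or bound the KK masses \cite{DDMT1,DDMT2}. They do
not limit the total strength of the light modes on the brane. For instance, they leave open
whether a very small negative tension, placed far enough from the brane, could make the massive
modes as important as the zero mode.

Here we answer this question for all warp factors. We begin with the compactified GRS model and
prove a formula for the potential, eq.~(\ref{uniform}), which holds at all distances and radii,
with a relative error at most $16/(kz_0)^2$ for the original $AdS$ core. Its leading term is the
compact DGP potential, as \cite{CEHT,DGKN} would suggest, and it corrects the ratio of \cite{BDT}
to $(z_1-z_0)/r_2$. Next we derive our main result, the bound (\ref{master}). It shows that the
massive modes can contribute to the long-range Newton constant only if the negative tension
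exceeds $12M^6G_0$, and then by at most $T/12M^6-G_0$. We construct backgrounds showing that the
bound is optimal at long distances above and below the threshold, and of the right order at the
threshold. Lastly we treat asymmetric models and thick branes. As in \cite{BDT}, we work with
Einstein gravity in the bulk, flat branes without induced curvature terms, and tensor
perturbations only.

\section{Compactified GRS with a General Core}

\subsection{Basic Setup}

We use the conventions of \cite{BDT}, with gravitational action $2M^3\int\sqrt{G}\,R$ and metric
\begin{equation}
ds^2=a(z)^2\left(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2\right),\qquad a(0)=1\,.
\end{equation}
Matter is located at $z=0$. Until Section 4 we impose $Z_2$ symmetry and work on
$0\le z<z_1\le\infty$, where $a$ is positive, continuous and piecewise $C^1$. The proper distance
is given by $dy=a\,dz$. In terms of the local curvature scale $H=(1/a)'=-d\ln a/dy$, the
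difference of the $\mu\nu$ and $55$ Einstein equations reads
\begin{equation}
12M^3\,\frac{dH}{dy}={\cal E}(y)\,,
\label{einstein}
\end{equation}
where ${\cal E}$ is the energy density plus the transverse pressure. A cosmological constant does
not contribute to ${\cal E}$, a brane of tension $\sigma$ gives $\sigma\delta(y-y_i)$, and a
canonical scalar gives $(\partial_y\phi)^2$. The null energy condition is ${\cal E}\ge0$. We
measure its violation by the largest net negative tension contained in a slab,
\begin{equation}
T=12M^3\nu\,,\qquad \nu=\sup_{0<z<z'<z_1}\left[H(z)-H(z')\right]\ge0\,.
\label{nu}
\end{equation}
Branes at the fixed points do not count. For canonical scalars and thin branes, $T$ is at most the
sum of $|\sigma_i|$ over the negative tension branes in $0<z<z_1$. The GRS model has
$a=1/(1+kz)$ up to $z=z_0$ and constant $a$ beyond, so that $\nu=k$.

Let $w=a^3$. The tensor modes $\psi_m=\sqrt{w}\,h_m$ obey
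\begin{equation}
-(wh_m')'=m^2wh_m\,,\qquad h_m'(0)=h_m'(z_1)=0\,,\qquad 2\int_0^{z_1}dz\,wh_m^2=1\,.
\label{modes}
\end{equation}
If the end $z_1$ is infinite or singular, we define the problem as the limit of problems cut off
with a Neumann condition. Writing $d\rho(m)$ for the measure with weight $h_m(0)^2$ at each mass,
the static potential is
\begin{equation}
V(r)=\frac{g(r)}{M^3r}\,,\qquad g(r)=\int d\rho(m)\,e^{-mr}\,.
\end{equation}
We shall need the warped volume and the strength of the zero mode,
\begin{equation}
s(z)=\int_0^zw\,dz'\,,\qquad S=s(z_1)\,,\qquad \kappa=\frac{1}{2S}=M^3G_0\,,
\end{equation}
with $\kappa=0$ if $S=\infty$. The Green's function of $-\partial_zw\partial_z+p^2w$, with both
points at the origin, is related to $g$ by a radial Fourier transform,
\begin{equation}
{\cal G}(p)=2\int\frac{d\rho(m)}{p^2+m^2}\,,\qquad
g(r)=\frac1\pi\int_0^\infty dp\,p\,{\cal G}(p)\sin pr\,,
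\label{fourier}
\end{equation}
understood in the sense of distributions. By the continuity theorem for Stieltjes transforms,
convergence of ${\cal G}(p)$ for all $p>0$ implies convergence of $g(r)$ for all $r>0$.

In the rest of this section the space consists of a {\textit{core}} $0\le z\le z_0$, where $w$ is
any non-increasing function, and a flat region of length $L=z_1-z_0\le\infty$, where
$w=w_0\equiv w(z_0)$. We define
\begin{equation}
S_c=s(z_0)\,,\qquad \kappa_c=\frac{1}{2S_c}\,,\qquad
\Gamma=\frac{1}{r_2}=\frac{w_0}{S_c}\,,\qquad \epsilon=\Gamma z_0\le1\,.
\label{params}
\end{equation}
For the GRS core, with $\lambda=1+kz_0$,
\begin{equation}
\kappa_c=\frac{k}{1-\lambda^{-2}}\,,\qquad \Gamma=\frac{2k}{\lambda^3-\lambda}\,,\qquad
\epsilon=\frac{2}{\lambda(\lambda+1)}\,.
\label{GRSparams}
\end{equation}

\subsection{Zero mode and massive spectrum}

Consider first the core alone, closed by a Neumann condition at $z_0$. Let $N(z,z')$ be its
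Green's function, $\bar m_n>0$ its KK masses and $g_c(r)$ its potential function. Put $X=S_cp^2$,
and let $u(z)$ solve $(wu')'=p^2wu$ with $u(0)=1$, $u'(0)=0$. The quantity $wu'$ at $z_0$ is an
entire function of $p^2$ of order $1/2$, which vanishes on the spectrum of the core. By Hadamard's
theorem it equals $X\chi$, where
\begin{equation}
\chi(p)=\frac{1}{S_c}\int_0^{z_0}dz\,wu=\prod_{n\ge1}\left(1+\frac{p^2}{\bar m_n^2}\right).
\end{equation}
We therefore have
\begin{equation}
N(0,z_0)=\frac{1}{X\chi}\,,\qquad N(z_0,z_0)=\frac{u(z_0)}{X\chi}=\frac1X+R(p)\,,\qquad
N(0,0)=\frac1X+R_0(p)\,.
\end{equation}
The functions $R$ and $R_0$ are sums over the massive modes of the core, so they are positive and
decreasing. Insert the expansion $u=1+p^2\int_0^z(s/w)\,dz'+O(p^4)$, and note that monotonicity of
$w$ gives $S_c-s\le w\,(z_0-z)$. We find
\begin{equation}
\sum_n\frac{1}{\bar m_n^2}=\int_0^{z_0}dz\,\frac{s(S_c-s)}{S_cw}\le\frac{z_0^2}{2}\,,\qquad
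R(0)=\int_0^{z_0}dz\,\frac{s^2}{S_c^2w}\le\frac{z_0}{w_0}\,.
\label{sums}
\end{equation}
Exchanging the two ends of the core gives in the same way
\begin{equation}
R_0(0)=\int_0^{z_0}dz\,\frac{(S_c-s)^2}{S_c^2w}\le\frac{z_0^2}{2S_c}\,.
\label{R0}
\end{equation}

The flat region replaces the Neumann condition at $z_0$ by $wh'=-Fh$, with $F=w_0\,p\tanh pL$.
This is a perturbation of rank one, and hence
\begin{equation}
{\cal G}=N(0,0)-\frac{N(0,z_0)^2}{F^{-1}+N(z_0,z_0)}
=\frac1X+R_0-\frac{1}{X^2\chi^2(Z+R)}\,,\qquad Z\equiv\frac1F+\frac1X\,.
\label{exact}
\end{equation}
If the massive modes of the core are dropped, that is, if $R=R_0=0$ and $\chi=1$, this becomes
\begin{equation}
{\cal G}_*=\frac{1}{X+F}=\frac{2\kappa_c}{p^2+\Gamma p\tanh pL}\,,
\label{Gstar}
\end{equation}
which is the compact DGP propagator of \cite{DGKN}. Its massive poles lie at
$\tan m_nL=-m_n/\Gamma$, with $(n-\frac12)\pi<m_nL<n\pi$, and their residues give
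\begin{equation}
g_*(r)=\kappa+\kappa_c\sum_{n\ge1}\frac{2\,e^{-m_nr}}{1+\Gamma L+m_n^2L/\Gamma}\,,\qquad
\kappa=\frac{\kappa_c}{1+\Gamma L}\,.
\label{gstar}
\end{equation}
Here $\kappa$ is the exact strength of the zero mode, since $S=S_c+w_0L$. The limit $p\to\infty$ of
(\ref{Gstar}) gives $g_*(0)=\kappa_c$. For $L=\infty$ we get instead
\begin{equation}
g_*(r)=\kappa_cf(\Gamma r)\,,\qquad f(x)=\frac2\pi\int_0^\infty dt\,\frac{e^{-xt}}{1+t^2}\,.
\end{equation}
The difference $p\,({\cal G}_*-{\cal G}_*|_{L=\infty})$ equals
$2\kappa_c\Gamma(1-\tanh pL)/[(p+\Gamma\tanh pL)(p+\Gamma)]$. It is positive and decreasing, so
its sine transform is non-negative. Moreover $f$ decreases, $xf(x)$ increases, and $f(1)\ge1/\pi$
because $(1+t^2)^{-1}\ge1-t/2$. Thus, for all $L$,
\begin{equation}
\kappa_c\ \ge\ g_*(r)\ \ge\ \kappa_cf(\Gamma r)\ \ge\ \frac{\kappa_c}{\pi}
\min\left(1,\frac{1}{\Gamma r}\right).
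\label{gstarlow}
\end{equation}

\subsection{The static potential at all distances}

We now bound the terms that were dropped. Equation (\ref{exact}) can be rearranged as
\begin{equation}
{\cal G}={\cal G}_*+R_0+q\,d_1+q^2d_2\,,
\label{split}
\end{equation}
where
\begin{equation}
q=\frac{1}{XZ}=\frac{\Gamma}{\Gamma+p\coth pL}\,,\qquad
d_1=\frac{1-\chi^{-2}}{S_cp^2}\,,\qquad d_2=\frac{\chi^{-2}}{R^{-1}+Z^{-1}}\,.
\end{equation}
All three functions are positive and decreasing in $p$. For $d_1$ this holds because $\chi^{-2}$
is convex in $p^2$, being a product of completely monotonic functions. On the other hand
$b\equiv pq=(1/p+\Gamma^{-1}\coth pL)^{-1}$ is increasing. Using (\ref{sums}) we have
\begin{equation}
q\le1\,,\qquad b\le\Gamma\,,\qquad d_1\le\frac{\min(z_0^2,p^{-2})}{S_c}\,,\qquad
d_2\le\frac{z_0}{\Gamma S_c}\,.
\label{bounds}
\end{equation}
The term $R_0$ transforms into $g_c-\kappa_c$, so the error to be estimated is
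\begin{equation}
\delta g\equiv g-g_*-(g_c-\kappa_c)=\frac1\pi\int_0^\infty dp\,(b\,d_1+b\,q\,d_2)\sin pr\,.
\end{equation}

Suppose that $B(p)$ increases with values in $[0,B_0]$ and $D(p)$ decreases with values in
$[0,D_0]$. Their product is the integral, over $0<x<B_0$ and $0<x'<D_0$, of the indicator function
of the interval on which $B>x$ and $D>x'$. Over any interval of positive $p$, the integrals of
$\sin pr$ and of $\sin(pr)/p$ are at most $2/r$ and ${\rm Si}(\pi)<2$ in modulus. It follows that
\begin{equation}
\left|\int_0^\infty dp\,BD\sin pr\right|\le\frac{2B_0D_0}{r}\,,\qquad
\left|\int_0^\infty dp\,BD\,\frac{\sin pr}{p}\right|\le2B_0D_0\,.
\end{equation}
The first inequality, with $B=b$ and $D=d_1+qd_2$, gives
\[
|\delta g|\le\frac{2z_0(1+\epsilon)}{\pi S_cr}\le\frac8\pi\,\frac{\epsilon\kappa_c}{\Gamma r}\,.
\]
Alternatively, (\ref{bounds}) gives $\int b\,d_1\,dp\le2\epsilon/S_c$, while the second inequality,
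with $B=b^2$ and $D=d_2$, bounds the other term by $2\epsilon/S_c$ as well. Hence
$|\delta g|\le8\epsilon\kappa_c/\pi$. Comparing the two estimates with (\ref{gstarlow}), we obtain
\begin{equation}
\Big|\,g(r)-g_*(r)-\left[g_c(r)-\kappa_c\right]\Big|\ \le\ 8\,\epsilon\,g_*(r)
\qquad\mbox{for all } r>0 \mbox{ and all } L\,.
\label{uniform}
\end{equation}
The bracket is the short-distance correction of the closed core. If the core obeys the null energy
condition, it lies between $0$ and $1/(2\kappa_cr^2)$, by eq.~(\ref{NEC}) below.

For such a core with $\epsilon\ll1$, the potential is Newtonian in the range
$\kappa_c^{-1}\ll r\ll r_2$. The zero mode and the resonance contribute $G_0$ and $G_R$, where
\begin{equation}
G_0+G_R=\frac{\kappa_c}{M^3}\,,\qquad \frac{G_R}{G_0}=\frac{L}{r_2}\,,
\label{sumrule}
\end{equation}
up to corrections to the total of relative order $\epsilon$. The total does not depend on the
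radius. Compactification only transfers strength from the resonance to the zero mode. The ratio
$1+z_1/r_2$ of \cite{BDT} came from replacing the KK sum by an integral, which requires the level
spacing $\pi/L$ to be much smaller than $\Gamma$. It is correct to leading order for $L\gg r_2$,
but for $L\ll r_2$ it doubles Newton's constant. A reduction of the massive contribution at first
order in $r_2/L$ was already seen in the four-brane model of \cite{KMPR}.

\section{The Limits of Synergistic Gravity}

We now drop all assumptions on the shape of the warp factor. It need not be monotonic, and there
may be any number of thin or thick branes.

\subsection{Comparing two warp factors}

It is convenient to use the volume $s$ as the coordinate. The operator in (\ref{modes}) becomes
${\cal D}=-\partial_sw^2\partial_s$ on $0<s<S$, with measure $ds$. Take two backgrounds $w$ and
$\tilde w$, not necessarily equal to one at the origin. We will show that
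\begin{equation}
\begin{array}{c}
S\ge\tilde S\quad\mbox{and}\quad w(s)\ge\tilde w(s)\ \mbox{ for }s<\tilde S\\[2mm]
\Longrightarrow\quad {\cal G}(p)\le\tilde{\cal G}(p)\quad\mbox{and}\quad g(r)\le\tilde g(r)\,.
\end{array}
\label{comparison}
\end{equation}
This is a one-dimensional case of the mass concentration comparison for diffusion equations
\cite{Bandle,Vazquez}. We give the proof, which follows the method used there, in the form we need.

Let both spaces be compact and regular. Fix $\tau>0$ and define
\[
u_j=(1+\tau{\cal D})^{-j}\delta_0\,,\qquad Q_j(s)=\int_0^su_j\,ds'\,,\qquad Q_0=1\,,
\]
where $\delta_0$ is a unit source at $s=0$. Integrating $(1+\tau{\cal D})u_j=u_{j-1}$ once gives,
for $j\ge1$,
\begin{equation}
Q_j-\tau w^2Q_j''=Q_{j-1}\,,\qquad Q_j(0)=0\,,\qquad Q_j(S)=1\,.
\end{equation}
A function that obeys $Q-\tau w^2Q''\ge0$ cannot have a negative interior minimum. Applying this
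maximum principle inductively to $Q_{j-1}-Q_j$, we find $Q_j\le Q_{j-1}\le1$, and therefore
$Q_j''\le0$. On $[0,\tilde S]$ the difference $D_j=\tilde Q_j-Q_j$ satisfies
\begin{equation}
D_j-\tau\tilde w^2D_j''=D_{j-1}-\tau\,(w^2-\tilde w^2)\,Q_j''\,,\qquad D_j(0)=0\,,\qquad
D_j(\tilde S)\ge0\,.
\end{equation}
Since $D_0=0$, a second induction gives $D_j\ge0$, and so $D_j'(0)\ge0$. In terms of the spectra
this says
\begin{equation}
\int\frac{d\rho(m)}{(1+\tau m^2)^j}\le\int\frac{d\tilde\rho(m)}{(1+\tau m^2)^j}\,.
\end{equation}
The case $j=1$ is the inequality for ${\cal G}$. Setting $\tau=t/j$ and letting $j\to\infty$, with
$(1+tm^2)^{-1}$ as dominating function, gives the same inequality for the integrals of
$e^{-tm^2}$. The inequality for $g$ then follows from
\[
e^{-mr}=\int_0^\infty dt\,\frac{r\,e^{-r^2/4t}}{2\sqrt\pi\,t^{3/2}}\,e^{-tm^2}\,.
\]
For infinite or singular ends we cut off both spaces, keeping $S\ge\tilde S$, and remove the
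cutoffs. The limits exist, since we have just shown that ${\cal G}$ decreases as the cutoff
recedes. This proves (\ref{comparison}).

Our reference background is the RS model of curvature $K$. It has $a^2=1-2Ks$ on $0<s<1/2K$, and
its potential \cite{RS2,GT} is given by
\begin{equation}
g_{RS}(K;r)=K+\int_0^\infty dm\,\frac{2\,e^{-mr}}{\pi^2x\left[J_1(x)^2+Y_1(x)^2\right]}\,,\qquad
x=\frac mK\,.
\end{equation}
By Nicholson's formula, $x(J_1^2+Y_1^2)$ decreases to $2/\pi$ and $J_0^2+Y_0^2$ is decreasing
\cite{Watson}. The derivative of $x^2(J_1^2+Y_1^2)$ is $-x^2(J_0^2+Y_0^2)'$, so this function
increases from its initial value $4/\pi^2$. The density of the continuum is thus at most
$\min(1/\pi,\,m/2K)$, and
\begin{equation}
g_{RS}(K;r)\le K+\min\left(\frac{1}{\pi r},\,\frac{1}{2Kr^2}\right),\qquad
{\cal G}_{RS}(p)\le\frac{2K}{p^2}+\frac1p\,.
\label{RSbound}
\end{equation}
If $w$ is multiplied by a constant $\gamma^3$ at fixed $s$, the weights $h_m(0)^2$ are unchanged
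and all masses are multiplied by $\gamma^3$. The profile $a^2=\gamma^2(1-2Ks)$ therefore has
$g=g_{RS}(K;\gamma^3r)$.

\subsection{Negative tension and the threshold for synergy}

Einstein's equations enter through the identity
\begin{equation}
\frac{d(a^2)}{ds}=-2H\,.
\label{identity}
\end{equation}
By (\ref{einstein}), the null energy condition states that $a^2$ is a concave function of the
volume. For general $\nu$, take $0<s<s'<S$. According to (\ref{nu}), the mean of $H$ over $(0,s)$
exceeds its mean over $(s,s')$ by at most $\nu$, so that
\[
\frac{1-a^2(s)}{2s}\le\nu+\frac{a^2(s)-a^2(s')}{2(s'-s)}\le\nu+\frac{a^2(s)}{2(s'-s)}\,.
\]
Letting $s'\to S$ and solving for $a^2(s)$, we get
\begin{equation}
a^2(s)\ge(1-2\kappa s)(1-2\nu s)\,.
\label{envelope}
\end{equation}
Choose any positive $K\ge\max(\kappa,\nu)$ and put $v=1-2Ks$. For $v>0$ the Cauchy-Schwarz
inequality gives
\[
(1-2\kappa s)(1-2\nu s)=\frac{(K-\kappa+\kappa v)(K-\nu+\nu v)}{K^2}\ge\gamma^2v\,,
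\]
with $\gamma$ as below. Since $S\ge1/2K$, we can apply (\ref{comparison}) to the rescaled RS
profile whenever $\gamma>0$. The result is that every background obeys, at every distance,
\begin{equation}
g(r)\ \le\ g_{RS}\!\left(K;\gamma^3r\right),\qquad
\gamma=\frac{\sqrt{\kappa(K-\nu)}+\sqrt{\nu(K-\kappa)}}{K}\,.
\label{master}
\end{equation}
The derivation remains valid if $\nu$ is only an upper bound for (\ref{nu}). We now make three
choices of $K$.

\begin{itemize}
\item $K=\kappa+\nu$. Then $\gamma=1$ and $g(r)\le g_{RS}(\kappa+\nu;r)$. In particular, under
the null energy condition,
\begin{equation}
g(r)\le g_{RS}(\kappa;r)\le\kappa+\min\left(\frac{1}{\pi r},\,\frac{1}{2\kappa r^2}\right).
\label{NEC}
\end{equation}
At given 4D and 5D Planck masses, no such background deviates more from Newton's law than the RS
model. (For $\kappa=\nu=0$, let $K\to0$ to get $g\le1/\pi r$.)

\item $K=\mu\equiv\max(\kappa,\nu)$, for $\kappa\ne\nu$. Then $\gamma^2=|\kappa-\nu|/\mu$, and
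(\ref{RSbound}) gives
\begin{equation}
g(r)\le\max(\kappa,\nu)+\frac{\mu^2}{2\,|\kappa-\nu|^3\,r^2}\,.
\label{offcritical}
\end{equation}

\item $K=\kappa(1+x)$, for $\kappa=\nu>0$. Then $\gamma^2=4x/(1+x)^2$, and
$g/\kappa\le1+x+(1+x)^5/(128x^3\kappa^2r^2)$. We take $x=(4\kappa r)^{-1/2}$. For $\kappa r\ge1$
we have $(1+x)^5<8$, so that
\begin{equation}
g(r)\le\kappa+\sqrt{\kappa/r}\,.
\label{critical}
\end{equation}
\end{itemize}

These bounds depend on nothing but $\kappa$ and $\nu$. For $\nu<\kappa$ they exclude a long-range
contribution from a resonance, a light band or a single light state alike. For example, a mode of
mass $m$ contributes $h_m(0)^2e^{-mr}$ to $g-\kappa$. Taking $r=2/m$ in (\ref{offcritical}) gives
$h_m(0)^2\le e^2\kappa^2m^2/[8(\kappa-\nu)^3]$, so an ultralight graviton must decouple from the
brane.

\subsection{Backgrounds that saturate the bound}

Let $g_{\max}(r)$ be the supremum of $g(r)$ over all backgrounds with zero mode strength $\kappa$
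and negative tension at most $12M^3\nu$. In any one background $g\to\kappa$ as $r\to\infty$.
Synergy means that an excess over $\kappa$ can be made to persist to arbitrarily long distances
by a choice of background, and so it is measured by the limit of $g_{\max}$.

Suppose first that $\nu>\kappa$. We take the compactified GRS model with $k=\nu$ and choose $L$ so
that $S=1/2\kappa$, which is possible because $S_c<1/2\nu$. As $z_0\to\infty$,
eq.~(\ref{GRSparams}) gives $\kappa_c\to\nu$, $\Gamma\to0$ and $\epsilon\to0$, while
$g_c\to g_{RS}(\nu;r)$. By (\ref{gstarlow}) and (\ref{uniform}), $g\to g_{RS}(\nu;r)$ at each $r$.
Together with (\ref{offcritical}) this gives
\begin{equation}
\nu<g_{RS}(\nu;r)\le g_{\max}(r)\le\nu+\frac{\nu^2}{2(\nu-\kappa)^3r^2}\,.
\label{above}
\end{equation}
For $\kappa=0$, (\ref{master}) shows that $g_{\max}=g_{RS}(\nu;r)$ exactly. For $\nu=0$ the RS
model itself saturates (\ref{NEC}).

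For $0<\nu\le\kappa$ we use two slices of $AdS_5$ with curvatures $k'+\nu$ and $k'$, where
$\kappa-\nu<k'<\kappa$, joined by a brane of tension $-12M^3\nu$ at $s=s_0$:
\begin{equation}
a^2(s)=\max\left\{1-2(k'+\nu)s\,,\ \frac{k'}{\kappa}(1-2\kappa s)\right\},\qquad
0\le s<\frac{1}{2\kappa}\,.
\label{twoslopes}
\end{equation}
In the outer slice write $a=1/k'\zeta$, with $\zeta\ge\zeta_0$ a shifted conformal coordinate.
The mode with $h(0)=1$ has the form $h=\zeta^2[\alpha J_2(m\zeta)+\beta Y_2(m\zeta)]$ there. Its
amplitude at infinity fixes the spectral density,
\[
\frac{d\rho}{dm}=\frac{m\,k'^3}{2(\alpha^2+\beta^2)}\,.
\]
As $m\to0$, (\ref{modes}) gives $h\to1$ and $wh'/m^2\to-s_0$ at the junction. Matching with the
help of $J_2(x)Y_1(x)-J_1(x)Y_2(x)=2/\pi x$, we find $\beta\to0$ and
\[
\alpha\to-2k'^3\left(s_0+\frac{1}{2k'^3\zeta_0^2}\right)=-\frac{k'^3}{\kappa}\,,
\]
since the expression in parentheses is the total volume. Hence $d\rho/dm\simeq m\kappa^2/2k'^3$
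at small $m$, and $r^2(g-\kappa)\to\kappa^2/2k'^3$ at large $r$. For $\nu<\kappa$ we let
$k'\to\kappa-\nu$ and compare with (\ref{offcritical}), which gives
\begin{equation}
\lim_{r\to\infty}r^2\left[g_{\max}(r)-\kappa\right]=\frac{\kappa^2}{2(\kappa-\nu)^3}\,.
\label{below}
\end{equation}

At the threshold $\nu=\kappa$ we set $k'=\xi\kappa$ with $\xi\ll1$. The junction is then at
$a=\xi$ and $s_0=(1-\xi)/2\kappa$. By (\ref{comparison}), $g$ can only decrease if the outer slice
is replaced by a flat region of the same volume. The new background is of the type studied in
Section 2, with
\[
L=\frac{1}{2\kappa\xi^2}\,,\qquad \Gamma L=\frac{\xi}{1-\xi}\,,\qquad
\epsilon=\frac{2\xi^2}{1+\xi}\,,
\]
and (\ref{uniform}) gives $g\ge(1-8\epsilon)g_*$. As $\xi\to0$, the first massive term of
(\ref{gstar}) has $m_1L\to\pi/2$ and coefficient $8\kappa\xi/\pi^2$ to leading order. For a given
large $r$ we choose $\xi$ so that $L=r$, and obtain
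\[
g(r)-\kappa\ge\left[\frac{4\sqrt2}{\pi^2}\,e^{-\pi/2}+o(1)\right]\sqrt{\kappa/r}\,.
\]
The constant exceeds $1/9$. With (\ref{critical}) we conclude that, for large enough $\kappa r$,
\begin{equation}
\frac19\sqrt{\kappa/r}\ \le\ g_{\max}(r)-\kappa\ \le\ \sqrt{\kappa/r}\,.
\label{at}
\end{equation}
Equations (\ref{above}), (\ref{below}) and (\ref{at}) show that in all cases
$g_{\max}\to\max(\kappa,\nu)$.

\section{Asymmetric Models}

We now let the two sides of the brane be independent, each with its own end. Each side has its
parameters $\kappa_\pm$, $\nu_\pm$ and its Green's function ${\cal G}_\pm$, defined as before. The
modes are continuous at the origin and the fluxes into the two sides add, so the full propagator is
\begin{equation}
{\cal G}_{as}(p)=\int\frac{d\rho(m)}{p^2+m^2}
=\left(\frac{1}{{\cal G}_+}+\frac{1}{{\cal G}_-}\right)^{-1}
\le\theta_+^2\,{\cal G}_++\theta_-^2\,{\cal G}_-
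\end{equation}
for any $\theta_++\theta_-=1$. Assume that $\mu_\pm=\max(\kappa_\pm,\nu_\pm)$ are positive and take
$K_\pm>\mu_\pm$, with $\gamma_\pm$ as in (\ref{master}). From (\ref{comparison}) and
(\ref{RSbound}) we have ${\cal G}_\pm\le2K_\pm/p^2+1/(\gamma_\pm^3p)$. Since
$e^{-x}\le(1+x^2)^{-1}$ for $x\ge0$, we also have $g(r)\le r^{-2}{\cal G}_{as}(1/r)$. The choice
$\theta_\pm=K_\mp/(K_++K_-)$ then gives
\begin{equation}
g(r)\le\frac{2K_+K_-}{K_++K_-}
+\frac1r\left(\frac{\theta_+^2}{\gamma_+^3}+\frac{\theta_-^2}{\gamma_-^3}\right).
\end{equation}
We let $r\to\infty$ and then $K_\pm\to\mu_\pm$.

To see that the limit is attained, we put an RS bulk of curvature $\kappa_\pm$ on each side with
$\nu_\pm\le\kappa_\pm$, and the GRS sequence of Section 3.3 on each side with
$\nu_\pm>\kappa_\pm$. By (\ref{split}) and (\ref{bounds}), ${\cal G}_\pm$ tends to the RS
propagator of curvature $\mu_\pm$. The potential thus tends to that of the asymmetric RS model
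\cite{GGS}, whose zero mode has strength $2\mu_+\mu_-/(\mu_++\mu_-)$. Therefore
\begin{equation}
\lim_{r\to\infty}g_{\max}(r)=\frac{2\mu_+\mu_-}{\mu_++\mu_-}\,.
\end{equation}
This exceeds the zero mode strength $1/(S_++S_-)$ precisely when $\nu_\pm>\kappa_\pm$ on at least
one side.

Section 2 also gives the width of the asymmetric resonance. On a side with a core and a flat
region we have $q/{\cal G}_*=F\le\Gamma S_cp$ and $q^2/{\cal G}_*\le\Gamma w_0$. Equations
(\ref{R0}), (\ref{split}) and (\ref{bounds}) then imply
\[
0\le\frac{{\cal G}}{{\cal G}_*}-1\le\epsilon+\frac32\,\epsilon\,pz_0+\frac12\,p^2z_0^2\,.
\]
For two infinite flat regions, and up to the larger of these two relative errors,
\begin{equation}
{\cal G}_{as}=\frac{1}{(S_{c+}+S_{c-})\,p\,(p+\Gamma_{as})}\,,\qquad
\Gamma_{as}=\frac{w_{0+}+w_{0-}}{S_{c+}+S_{c-}}\,.
\end{equation}
For the $AdS$ cores of \cite{BDT}, with $\eta=k_+/k_-$ and $k_\pm z_0\gg1$, this is
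\begin{equation}
\Gamma_{as}\simeq\frac{2\,(1-\eta+\eta^2)}{k_+^2z_0^3}\,.
\end{equation}
It holds for any asymmetry, and differs from the estimate given in \cite{BDT} for $\eta$ near one.
Their qualitative conclusion survives. At fixed $z_0$ and fixed Newton constant, that is, at fixed
$k_+^{-1}+k_-^{-1}$, the width is proportional to $k_+^{-3}+k_-^{-3}$ and is smallest in the
symmetric model.

\section{The Resonance of a Thick Brane}

The thick brane of \cite{BDT} is a scalar defect with $a=(1+k^2z^2)^{-1/2}$, joined to flat space
at $z_0$. Its resonance was treated there in the WKB approximation, which gave
$r_2\sim z_0^{\sqrt{15}}$. The core is monotonic and obeys the null energy condition, so
(\ref{uniform}) applies without solving for the modes. With $\lambda^2=1+k^2z_0^2$ we have
$S_c=z_0/\lambda$ and $w_0=\lambda^{-3}$. Hence
\begin{equation}
r_2=z_0\left(1+k^2z_0^2\right),\qquad \kappa_c=\frac{\lambda}{2z_0}\,,\qquad
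\epsilon=\frac{1}{\lambda^2}\,,
\end{equation}
and in the non-compact case
\begin{equation}
\left|\,g(r)-\kappa_cf(r/r_2)\,\right|\le\frac{8\kappa_c}{\lambda^2}\,f(r/r_2)
+\frac{1}{2\kappa_cr^2}\,.
\end{equation}
This establishes the resonance and shows that its range grows as $z_0^3$. The same failure of the
WKB exponent was noticed for the thin GRS brane in \cite{CEH}. The negative tension corresponds to
$\nu=k^2z_0/\lambda$. For $kz_0\gg1$ we thus have $\kappa_c\simeq\nu/2$, and the thick brane
provides half of the Newton constant that its negative tension would allow.

\section{Conclusions}

We have determined how much of 4D gravity on a flat brane can be carried by massive gravitons. For
the compactified GRS model with any monotonic core we obtained the potential at all distances and
radii, with a relative error at most $8z_0/r_2$. The zero mode and the resonance share a fixed
total strength, in the ratio $G_R/G_0=(z_1-z_0)/r_2$.

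We then showed that this model is extremal among all $Z_2$-symmetric warp factors. If no slab of
the bulk contains a net negative tension larger than $T$, the greatest contribution of the massive
modes to the long-range Newton constant is
\[
G_R^{\max}=\max\left(0,\ \frac{T}{12M^6}-G_0\right).
\]
A small violation of the null energy condition is therefore of no use, wherever it is placed.
Below the threshold the largest possible relative correction to Newton's law behaves at long
distances as $\kappa/[2(\kappa-\nu)^3r^2]$, where $\kappa=M^3G_0$ and $\nu=T/12M^3$. At the
threshold it is of order $(\kappa r)^{-1/2}$. Without $Z_2$ symmetry the threshold applies to each
side separately. We have found the exact maximum of the potential at finite $r$ only in the
symmetric case with $T=0$ or $G_0=0$.

Our results concern the tensor modes. These determine the bending of light by brane sources, since
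scalar modes couple only to the trace of the energy-momentum tensor. The force between slow bodies
also involves the scalar sector, which in GRS contains a ghost radion \cite{PRZ} and which we have
not studied. Models with induced curvature terms \cite{DGP} or with $AdS_4$ branes \cite{KMP} lie
outside our assumptions, and they can have light massive gravitons without negative tension.

\end{document}
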